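\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\ts}{\widetilde{\mathbf{s}}}
\newcommand{\Sw}{\mathring{S}_w}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ve}{\varepsilon}
\newcommand{\half}{\dashrightarrow}

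\begin{document}

\title{Cluster structures on $SL_n/SO_n$ via unipotent invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ye: the coordinate rings of $SL_n/SO_n$, of its double Bruhat cells $\Sw$, and of the space $\Sym_n$ of symmetric matrices are cluster algebras and agree with their upper cluster algebras. We treat $SL_n/SO_n$ and $\Sym_n$ first, using two clusters of minors with no mutable variable in common. Each $\Sw$ is the quotient of a principal open subset of $SL_n/SO_n$ by a unipotent group, and its cluster structure follows by taking invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster algebras}

Berenstein, Fomin and Zelevinsky \cite{BFZ05} identified the coordinate ring of a double Bruhat cell $G^{u,v}$ with an upper cluster algebra. Their method has become standard. One shows that the tori of a seed and its neighbours cover the variety up to codimension two, and then extends functions across the rest. The codimension estimate is usually obtained from unique factorization.

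\subsection{Symmetric spaces}

The space $SL_n/SO_n$ is the variety $S$ of symmetric matrices of determinant one. Its double Bruhat cells are the intersections $\Sw=S\cap B^+wB^+$. They are torus leaves of a Poisson structure \cite{Lu14}, and their analogues for other symmetric spaces are studied in \cite{Bao26,BS26}. Ye \cite{Ye26} constructed seeds for $\Sw$ by folding those of $G^{w,w^{-1}}$ along the transpose.

\subsection{Symmetric matrices}

Laurent formulas for the entries of a symmetric matrix in terms of minors appear in \cite{STW16}. Ye obtained a cluster structure on $\Sym_n$ from the one on an open stratum. Williams and Yan \cite[Section~6]{WY26} also construct a cluster structure on $\Sym_n$, from the minors with initial rows and consecutive columns.

\subsection{Main results}

We reprove the main theorem of \cite{Ye26}, namely Theorem~3.3 and Corollaries~5.2 and~5.3 there, with the same seeds.

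\begin{thmintro}[Theorem~\ref{thm:main}]
Let $n\geq2$.
\begin{itemize}
\item For every $w$, the ring $\BC[\Sw]$ is a locally acyclic cluster algebra, equal to its upper cluster algebra. Restriction from $G^{w,w^{-1}}$ is the folding map.
\item The rings $\BC[SL_n/SO_n]$ and $\BC[\Sym_n]$ are cluster algebras with non-inverted frozen variables, equal to their upper cluster algebras.
\end{itemize}
\end{thmintro}

The proof in \cite{Ye26} starts with the strata. As they need not be factorial, the codimension estimate is obtained by an induction on $w$. That induction uses reduction and reflection maps between strata, a converse to Hartogs' theorem, quasi-cluster transformations, and the Geck--Pfeiffer theorem \cite{GP93}. The results for $S$ and $\Sym_n$ then follow from a criterion of Qin and Yakimov \cite{QY25}.

We go in the opposite direction. The only codimension estimate we need says that two products of minors are coprime in the polynomial ring $\BC[\Sym_n]$. Since the matrix entries are cluster variables, this settles $S$ and $\Sym_n$. For the strata, we observe that a unipotent group $N_w$ fixes all the minors in the seed, and that $N_w\times\Sw$ is the open subset of $S$ where the frozen variables do not vanish. Thus $\BC[\Sw]$ is a ring of invariants, and a count of transcendence degrees identifies it with the upper cluster algebra. An induction remains only for local acyclicity, and it involves no geometry.

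The inputs are the Laurent phenomenon, two determinantal identities, Hartogs' theorem, and standard facts on reduced words and Bruhat cells. No general result on folding or on upper bounds is used. The theorem of \cite{BFZ05} serves only to supply the top arrow in the diagram \eqref{eq:square}.

Several ideas are borrowed. The use of two disjoint clusters is due to Geiss, Leclerc and Schr\"oer \cite[Theorem~1.4]{GLS13}. The product decomposition adapts a lemma of Kazhdan and Lusztig \cite[Lemma~A4]{KL79}. The moves on words come from \cite{FG06,SW21} and are applied to folded seeds in \cite{Ye26}. The proof of local acyclicity combines Muller's covering argument \cite{Mul13,Mul14} with the leaf recursion of Galashin and Lam \cite[Proposition~7.9]{GL22}; see also \cite[Theorem~7.13]{CGGLSS}. We prove each of these in the form in which we use it.

\section{Preliminaries}

\subsection{Cluster algebras}

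A \emph{seed} $\bfs$ consists of a finite set $J$ of vertices, a subset $J_\uf$ of mutable vertices, algebraically independent variables $(A_k)_{k\in J}$, and a skew-symmetrizable matrix $(\ve_{kl})$. The other vertices are frozen. The entry $\ve_{kl}$ is an integer unless $k$ and $l$ are both frozen, in which case it plays no role. Write $[a]_+=\max(a,0)$. Mutation at $k\in J_\uf$ replaces $A_k$ by the element $A_k'$ with
\[
A_kA_k'=\prod_l A_l^{[\ve_{kl}]_+}+\prod_l A_l^{[-\ve_{kl}]_+}.
\]
It negates row and column $k$, and adds $[\ve_{lk}]_+[\ve_{kl'}]_+-[-\ve_{lk}]_+[-\ve_{kl'}]_+$ to every other entry $\ve_{ll'}$. We write $\bft\sim\bfs$ for mutation equivalence.

Let $\LP(\bfs)$ be the ring of Laurent polynomials over $\BC$ in the variables of $\bfs$. Let $\overline{\LP}(\bfs)$ be the subring in which the frozen variables have non-negative exponents. Put
\[
\CU(\bfs)=\bigcap_{\bft\sim\bfs}\LP(\bft),\qquad
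\overline{\CU}(\bfs)=\bigcap_{\bft\sim\bfs}\overline{\LP}(\bft).
\]
The variables of the seeds $\bft\sim\bfs$, frozen or not, are the \emph{cluster variables}. They generate the algebra $\overline{\CA}(\bfs)$, and inverting the frozen variables gives $\CA(\bfs)$. The Laurent phenomenon \cite{FZ02}, \cite[Proposition~11.2]{FZ03} states that $\overline{\CA}(\bfs)\subset\overline{\CU}(\bfs)$. Hence also $\CA(\bfs)\subset\CU(\bfs)$.

The \emph{mutable part} of $\bfs$ is the matrix $(\ve_{kl})_{k,l\in J_\uf}$, viewed as a weighted oriented graph. The seed is \emph{acyclic} if this graph has no oriented cycle. Suppose that $\bft'$ is obtained from some $\bft\sim\bfs$ by freezing a set of vertices, and let $f$ be the product of the variables at those vertices. We call $\bft'$ a \emph{chart} of $\bfs$ if $\CA(\bft')=\CA(\bfs)[f^{-1}]$. The seed $\bfs$ is \emph{locally acyclic} \cite{Mul13} if finitely many acyclic charts cover $\operatorname{Spec}\CA(\bfs)$.

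\subsection{Minors}

Let $G=SL_n$ with $n\geq 2$. Let $B^\pm$ be the upper and lower triangular subgroups, and $U^\pm$ their unipotent radicals. Let $W$ be the symmetric group, with simple reflections $s_i$ and longest element $w_0$. We represent $w\in W$ by a signed permutation matrix $\dot w\in G$.

Put $[i]=\{1,\dots,i\}$. The minor with row set $C$ and column set $D$ is $\Delta_{C,D}$. For $x,y\in W$ we write $\Delta^i_{x,y}=\Delta_{x[i],y[i]}$, so that $\Delta^0_{x,y}=1$ and $\Delta^n_{x,y}=\det$. If $xs_i>x$ and $ys_i>y$, then
\begin{equation}\label{eq:DJ}
\Delta^i_{x,y}\Delta^i_{xs_i,ys_i}=\Delta^i_{xs_i,y}\Delta^i_{x,ys_i}+\Delta^{i-1}_{x,y}\Delta^{i+1}_{x,y}.
\end{equation}
If $j=i+1$ and $\ell(xs_is_js_i)=\ell(x)+3$, then
\begin{equation}\label{eq:Pl}
\Delta^i_{xs_i,e}\Delta^j_{xs_j,e}=\Delta^i_{x,e}\Delta^j_{xs_is_j,e}+\Delta^i_{xs_js_i,e}\Delta^j_{x,e}.
\end{equation}
These are the Desnanot--Jacobi identity and a three-term Pl\"ucker relation \cite[Theorems~1.16 and~1.17]{FZ99}. They hold for all $n\times n$ matrices.

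\subsection{Double Bruhat cells}\label{sec:dbc}

Fix $r\in\{n-1,n\}$. A \emph{word} $\bfi$ is a sequence of $m\geq0$ letters from $\pm[n-1]$. Its \emph{gaps} are $0,\dots,m$, where gap $t$ follows the $t$-th letter. For each \emph{level} $i\in[r]$, the letters $\pm i$ cut the set of gaps into intervals, called the \emph{chambers} of level $i$. There are $m+r$ chambers in all. A chamber is \emph{initial} if it contains gap $0$, and \emph{final} if it contains gap $m$.

Consider a letter $\pm i$, and let $a$ and $a'$ be the chambers of level $i$ on its left and right. If the letter is positive, it contributes the arrows
\[
a\to a',\qquad a'\half c\half a,
\]
where $c$ runs over the chambers of levels $i\pm1$ that pass over the letter. Solid arrows have weight $1$ and dashed arrows have weight $\frac12$. A negative letter contributes the opposite arrows. Let $Q(\bfi)_{kl}$ be the total weight from $k$ to $l$ minus the total weight from $l$ to $k$.

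Two chambers of adjacent levels are joined only by the letters at the two ends of their overlap. Hence $Q(\bfi)_{kl}$ is an integer unless $k$ and $l$ are both initial or both final. Adding the two contributions recovers the exchange matrix of \cite[Section~2.2]{BFZ05}; this description is from \cite{FG06}.

Now let $r=n-1$, and let $\bfj$ be a \emph{double reduced word} for $(u,v)$. This means that its negative letters spell a reduced word for $u$, and its positive letters one for $v$. The seed $\bfs(\bfj)$ has the chambers as vertices and matrix $Q(\bfj)$, with the initial and final chambers frozen. The chamber of level $i$ containing gap $t$ carries the minor $\Delta^i_{u_{\leq t},v_{>t}}$. Here $u_{\leq t}$ is the product of the reflections for the negative letters before the gap. Likewise $v_{>t}$ is the product, in reverse order, of those for the positive letters after it. By \cite[Theorem~2.10]{BFZ05}, these minors define an isomorphism
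\begin{equation}\label{eq:BFZ}
\CU(\bfs(\bfj))\xrightarrow{\sim}\BC[G^{u,v}],\qquad G^{u,v}=B^+uB^+\cap B^-vB^-.
\end{equation}

\subsection{Symmetric spaces}

The map $g\mapsto gg^T$ identifies $SL_n/SO_n$ with $S=\Sym_n\cap G$. In particular $S$ is smooth and irreducible. Put $\Sw=S\cap B^+wB^+$. Transposing shows that $\Sw=S\cap G^{w,w^{-1}}$.

We treat two cases together:
\[
X=S\ \text{ with }\ r=n-1,\qquad\text{or}\qquad X=\Sym_n\ \text{ with }\ r=n.
\]
In both cases $\dim X=\ell(w_0)+r$, and $\Delta_{C,D}=\Delta_{D,C}$ on $X$.

\begin{lem}\label{lem:minors}
Let $C,D\subset[n]$ have the same size $i\geq1$. Then $\Delta_{C,D}$ is irreducible in $\BC[\Sym_n]$ and non-zero on $S$. If neither $C$ nor $D$ is $[i]$, then $\Delta_{C,D}$ is not proportional on $\Sym_n$ to any minor of the form $\Delta_{C',[j]}$.
\end{lem}

\begin{proof}
For a non-zero vector $\xi$, the map $\Sym_n\to\BC^n$, $g\mapsto g\xi$, is onto. So the pairs $([\xi],g)\in\mathbb P(\BC^D)\times\Sym_n$ with $(g\xi)_c=0$ for all $c\in C$ form a vector bundle over $\mathbb P^{i-1}$, of total dimension $\dim\Sym_n-1$. Its image in $\Sym_n$ is the zero set of $\Delta_{C,D}$. Hence $\Delta_{C,D}$ is a non-zero multiple of a power of an irreducible polynomial. Being homogeneous, it is non-zero on $S$.

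Let $c=\max C$. Let $d=c$ if $c\in D$, and $d=\max D$ otherwise. The variable $g_{cd}=g_{dc}$ occurs exactly once in the submatrix, and its cofactor is non-zero by the previous paragraph. So $\Delta_{C,D}$ has degree one in $g_{cd}$, and is therefore irreducible.

For the last claim, comparing degrees forces $j=i$. Since $c,d>i$, the variable $g_{cd}$ does not occur in $\Delta_{C',[i]}$.
\end{proof}

\section{Cluster structures on symmetric spaces}

\subsection{The cluster structure}\label{sec:seed}

For any word $\bfi$, define a seed $\ts(\bfi)$ as follows. Its vertices are the chambers of $\bfi$, and only the final chambers are frozen. Its matrix is
\[
\ve_{kl}=\lambda_kQ(\bfi)_{kl},\qquad
\lambda_k=\begin{cases}2&\text{if $k$ is initial,}\\ 1&\text{otherwise.}\end{cases}
\]
The following is immediate from the definition of the arrows.
\begin{itemize}
\item[$(*)$] Appending letters to $\bfi$ does not change the rows of $\ve$ indexed by the mutable vertices of $\ts(\bfi)$, except to add zero entries for the new chambers.
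\end{itemize}

Read the positive letters of $\bfi$ from right to left, then the negative letters from left to right, and drop the signs. Call the result $\bfw(\bfi)$. We say that $\bfi$ is a \emph{word for $w$} if $\bfw(\bfi)$ is a reduced word for $w$. Equivalently, $\bfi$ is a double reduced word for a pair $(u,v)$ with $w=v^{-1}u$ and $\ell(w)=\ell(u)+\ell(v)$.

In that case let $w_{(p)}$ be the product of the first $p$ reflections in $\bfw(\bfi)$. If $p$ positive letters lie to the right of gap $t$, we label this gap by
\[
(x_t,y_t)=(w_{(p+t)},w_{(p)}).
\]
Moving to the right across a letter $-i$ changes a label $(x,y)$ to $(xs_i,y)$, with $xs_i>x$. Moving across a letter $i$ changes $(x,ys_i)$ to $(x,y)$, with $ys_i>y$. So each chamber $k$, of level $i$ say, carries a well-defined function
\[
\Delta(k;\bfi)=\Delta^i_{x_t,y_t}\in\BC[X],\qquad t\in k.
\]
The final chambers carry the minors $\Delta^i_{w,e}$. We write $F_w=\prod_{i\in[r]}\Delta^i_{w,e}$.

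These are the seeds of \cite{Ye26}. To see this for $X=S$, let $\bfj=(-\bfi^{-1},\bfi)$, where $-\bfi^{-1}$ is $\bfi$ reversed with all signs changed. It is a double reduced word for $(w,w^{-1})$. Reflection in the middle gap is an involution $\sigma$ of its chambers. The chambers of $\bfi$ represent the orbits, and the initial ones are the fixed points. Mirror letters contribute mirror arrows. So $Q(\bfj)_{kl}=Q(\bfi)_{kl}+Q(\bfi)_{\sigma k,\sigma l}$, where $Q(\bfi)$ is extended by zero. For chambers $k,l$ of $\bfi$ this gives
\[
\sum_{l'\in\{l,\sigma l\}}Q(\bfj)_{kl'}=\lambda_kQ(\bfi)_{kl}.
\]
Thus $\ts(\bfi)$ is the fold of $\bfs(\bfj)$. (The sum is over the column index because exchange relations are read from rows.) Let $\pi:\LP(\bfs(\bfj))\to\LP(\ts(\bfi))$ be the folding map, which sends both $A_k$ and $A_{\sigma k}$ to $A_k$.

The gaps $m+t$ and $m-t$ of $\bfj$ carry the minors $\Delta^i_{x_t,y_t}$ and $\Delta^i_{y_t,x_t}$. Hence the minors of $\bfs(\bfj)$ at $k$ and $\sigma k$ both restrict to $\Delta(k;\bfi)$ on $S$.

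For $X=\Sym_n$, our seed is the seed of the same word in $SL_{n+1}$, which is the one used in \cite{Ye26}. It has one more frozen variable, the determinant.

\begin{thm}\label{thm:main}
Let $\bfi$ be a word for $w\in W$, and send each variable $A_k$ of $\ts(\bfi)$ to $\Delta(k;\bfi)$. The resulting seeds are mutation equivalent for all choices of $\bfi$, and the following hold.
\begin{enumerate}
\item If $w=w_0$, then $\overline{\CA}(\ts(\bfi))=\overline{\CU}(\ts(\bfi))=\BC[X]$, both for $X=S$ and for $X=\Sym_n$.
\item For $X=S$, restricting the minors to $\Sw$ gives an isomorphism $\CU(\ts(\bfi))\xrightarrow{\sim}\BC[\Sw]$. The map $\pi$ sends $\CU(\bfs(\bfj))$ onto $\CU(\ts(\bfi))$, and the following square commutes.
\begin{equation}\label{eq:square}
\begin{tikzcd}
\CU(\bfs(\bfj))\ar[r,"\sim"]\ar[d,"\pi"']&\BC[G^{w,w^{-1}}]\ar[d,"\mathrm{res}"]\\
\CU(\ts(\bfi))\ar[r,"\sim"]&\BC[\Sw]
\end{tikzcd}
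\end{equation}
\item The seed $\ts(\bfi)$ is locally acyclic, and $\CA(\ts(\bfi))=\CU(\ts(\bfi))$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.
\begin{itemize}
\item Section~\ref{sec:moves} shows that the minors form seeds of a single mutation class.
\item Section~\ref{sec:two} compares two of these seeds and proves (1).
\item Section~\ref{sec:inv} identifies $\BC[\Sw]$ and $\CU(\ts(\bfi))$ with the same ring of invariants.
\item Section~\ref{sec:acyclic} proves local acyclicity. It uses only Lemma~\ref{lem:moves} and $(*)$.
\end{itemize}

\begin{example}\label{eg}
Let $n=3$ and $w=w_0$. The mutable variables are
\[
g_{11},\ g_{21},\ \Delta_{12,12}\quad\text{for }\bfi=(-1,-2,-1),\qquad
g_{33},\ g_{32},\ \Delta_{23,23}\quad\text{for }\bfi=(1,2,1).
\]
The frozen variables are $g_{31}$ and $\Delta_{23,12}$, together with $\det$ if $X=\Sym_3$. The exchange relation at $g_{11}$ is $g_{11}g_{22}=g_{21}^2+\Delta_{12,12}$.
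\end{example}

\subsection{Mutations}\label{sec:moves}

We use four moves on words.
\begin{itemize}
\item[(M1)] Swap two consecutive letters of different levels, provided that their signs are opposite or their levels are not adjacent.
\item[(M2)] Replace $(i,-i)$ by $(-i,i)$, or conversely.
\item[(M3)] In a word with only negative letters, replace $(-i,-j,-i)$ by $(-j,-i,-j)$, or conversely, where $j=i+1$.
\item[(M4)] Change the sign of the first letter.
\end{itemize}
In (M2) and (M3), let $k$ be the chamber between the two letters of equal level. In (M4), let $k$ be the chamber to the left of the first letter. Every other chamber contains a gap outside the move, which identifies it with a chamber of the new word.

\begin{lem}\label{lem:moves}
For any word $\bfi$, move \textup{(M1)} preserves the matrix of $\ts(\bfi)$, and the other moves mutate it at $k$. If $\bfi$ is a word for $w$, then so is the new word. In that case only the minor at $k$ changes, and it changes according to the exchange relation.
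\end{lem}

\begin{proof}
In terms of $Q(\bfi)$, mutation at $k$ acts as follows. For each path $l\to k\to l'$ with weights $\alpha$ and $\beta$, it adds an arrow $l\to l'$ of weight $\lambda_k\alpha\beta$. It then reverses the arrows at $k$. All arrows at $k$ come from the letters in the move, so it suffices to list the contributions of these letters. Let $a,a'$ be the chambers of level $i$ just before and after the move, and let $b,b'$ be those of level $j$.

(M1) Only letters $i$ and $-j$ of adjacent levels need checking. In either order, their net contribution between these two levels is $b\half a$ and $a'\half b'$. Their other contributions do not depend on the order.

(M2) The letters $(i,-i)$ contribute
\[
a\to k\leftarrow a',\qquad k\to c,\qquad c\half a,\qquad c\half a',
\]
for each chamber $c$ of level $i\pm1$ passing over them. Mutation adds $a\to c$ and $a'\to c$. Its net effect is to reverse every listed arrow, which gives the contribution of $(-i,i)$.

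(M4) A first letter $i>0$ contributes $k\to a'\half c\half k$. Since $\lambda_k=2$, mutation adds $c\to a'$ with weight $1$. Again every listed arrow is reversed.

(M3) Let $c$ and $d$ be the chambers of levels $i-1$ and $j+1$ passing over the move, when they exist. The letters $(-i,-j,-i)$ contribute
\begin{gather*}
a'\to k\to a,\qquad b\to k\to b',\qquad b'\to b,\qquad a\half b,\qquad b'\half a',\\
a\half c\half a',\qquad b\half d\half b'.
\end{gather*}
Mutation turns the first line into
\[
a\to k\to a',\qquad b'\to k\to b,\qquad a'\to a,\qquad b\half a,\qquad a'\half b',
\]
and keeps the second. This is the original list with $(a,a',c)$ and $(b,b',d)$ exchanged, so it is the contribution of $(-j,-i,-j)$.

Now let $\bfi$ be a word for $w$. Each move changes $\bfw(\bfi)$ by at most a commutation or a braid relation, and preserves the labels of the gaps outside the move. It remains to check three exchange relations.

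In (M2), the labels before and after the two letters have the form $(x,ys_i)$ and $(xs_i,y)$. The label between them is $(x,y)$ in one word and $(xs_i,ys_i)$ in the other. So the relation $A_kA_k'=A_aA_{a'}+\prod_cA_c$ is \eqref{eq:DJ}.

In (M4), gap $1$ has a label $(xs_i,x)$. Gap $0$ has label $(x,x)$ in one word and $(xs_i,xs_i)$ in the other. So the relation $A_kA_k'=A_{a'}^2+\prod_cA_c$ is \eqref{eq:DJ} with $y=x$, for a symmetric matrix.

In (M3), let $(x,e)$ be the label before the move. The relation $A_kA_k'=A_aA_{b'}+A_{a'}A_b$ is \eqref{eq:Pl}.
\end{proof}

For a reduced word $\bfw=(h_1,\dots,h_m)$ of $w$ and $0\leq p\leq m$, put
\[
\bfi_p=(-h_{p+1},\dots,-h_m,h_p,\dots,h_1).
\]
Then $\bfw(\bfi_p)=\bfw$ and $\bfi_0=-\bfw$. For $q\geq p$, gap $q-p$ of $\bfi_p$ has label $(w_{(q)},w_{(p)})$.

\begin{prop}\label{prop:seeds}
For each word $\bfi$ for $w$, the minors $\Delta(k;\bfi)$ are algebraically independent on $X$. The resulting seeds in $\BC(X)$ are all mutation equivalent. If $w=w_0$, every matrix entry is a cluster variable.
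\end{prop}

\begin{proof}
We can carry the leftmost positive letter of $\bfi$ to the front by (M1) and (M2), and then make it negative by (M4). Repeating this turns $\bfi$ into $-\bfw(\bfi)$. Any two reduced words for $w$ are related by commutations and braid relations. So all words for $w$ are connected by moves.

The minors are non-zero by Lemma~\ref{lem:minors}. By Lemma~\ref{lem:moves}, the subfield $K_w\subset\BC(X)$ that they generate is therefore independent of $\bfi$. Their number is always $\ell(w)+r$. So it suffices to prove algebraic independence for one word; mutation equivalence then follows from Lemma~\ref{lem:moves}.

For $w=w_0$, take $\bfw=(1,\dots,n-1,\ 1,\dots,n-2,\ \dots,\ 1,2,\ 1)$. The product of its first $b$ blocks sends $1$ to $b+1$. Thus each entry $g_{cd}$ with $c\geq d$ equals $\Delta^1_{w_{(q)},w_{(p)}}$ for some $q\geq p$, and is one of the minors of $\bfi_p$. Hence $K_{w_0}=\BC(X)$. This field has transcendence degree $\ell(w_0)+r$, so the minors are independent.

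For general $w$, extend $\bfw$ on the right to a reduced word $\bfw_0$ for $w_0$. The minors of $-\bfw$ are among those of $-\bfw_0$, so they are independent.
\end{proof}

From now on we regard $\CU_w=\CU(\ts(\bfi))$, $\overline{\CU}_w$ and $\overline{\CA}_w$ as subrings of $K_w\subset\BC(X)$.

\subsection{Partial compactifications}\label{sec:two}

\begin{prop}\label{prop:two}
For every $w$, we have $\overline{\CU}_w\subset\BC[X]$ and $\CU_w\subset\BC[X][F_w^{-1}]$.
\end{prop}

\begin{proof}
Fix a reduced word $\bfw=(h_1,\dots,h_m)$ for $w$. Let $P$ and $P'$ be the products of the mutable minors of $\bfi_0$ and of $\bfi_m$. Every factor of $P$ has the form $\Delta_{C,[j]}$. Every factor of $P'$ has the form $\Delta^i_{w,w_{(p)}}$ with $i\in\{h_1,\dots,h_p\}$, because its chamber is not final. Then $s_i$ occurs in reduced words for both $w$ and $w_{(p)}$, so neither element preserves $[i]$. By Lemma~\ref{lem:minors}, $P$ and $P'$ are coprime in $\BC[\Sym_n]$.

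Their common zero set $Z$ is thus a cone of codimension at least two in $\Sym_n$. The scaling map $\BC^\times\times(Z\cap S)\to Z$ has finite fibres, so $Z\cap S$ also has codimension at least two in $S$.

An element of $\overline{\CU}_w$ lies in $\overline{\LP}(\ts(\bfi_0))\cap\overline{\LP}(\ts(\bfi_m))$, so it is regular on $X\setminus Z$. As $X$ is smooth, Hartogs' theorem shows that it is regular on $X$. The same argument on the open set $\{F_w\neq0\}$ applies to $\CU_w$.
\end{proof}

\begin{cor}\label{cor:open}
We have $\overline{\CA}_{w_0}=\overline{\CU}_{w_0}=\BC[X]$.
\end{cor}

\begin{proof}
The matrix entries generate $\BC[X]$. So Proposition~\ref{prop:seeds}, the Laurent phenomenon and Proposition~\ref{prop:two} give
\[
\BC[X]\subset\overline{\CA}_{w_0}\subset\overline{\CU}_{w_0}\subset\BC[X].\qedhere
\]
\end{proof}

\subsection{Unipotent invariants}\label{sec:inv}

In this subsection $X=S$. Put
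\[
N_w=U^-\cap\dot wU^-\dot w^{-1},\qquad O_w=\{g\in S\mid F_w(g)\neq0\}.
\]
The group $N_w$ has dimension $\ell(w_0)-\ell(w)$. It acts on $S$ by $z\cdot g=zgz^T$.

\begin{lem}\label{lem:slice}
The action map is an isomorphism $N_w\times\Sw\xrightarrow{\sim}O_w$. Hence $\Sw$ is irreducible of dimension $\ell(w)+r$, and restriction is an isomorphism $\BC[O_w]^{N_w}\xrightarrow{\sim}\BC[\Sw]$. Moreover, $N_w$ fixes the minors $\Delta(k;\bfi)$ of every word $\bfi$ for $w$.
\end{lem}

\begin{proof}
By Gaussian elimination, $\{g\in G\mid F_w(g)\neq0\}=\dot wU^-B^+$. Let $N'=U^+\cap\dot wU^-\dot w^{-1}$. We have the standard decompositions of varieties
\[
\dot wU^-\dot w^{-1}=N_wN'\simeq N_w\times N',\qquad B^+wB^+=N'\dot wB^+\simeq N'\times B^+.
\]
So multiplication is an isomorphism $N_w\times B^+wB^+\to\dot wU^-B^+$. Since $z^T\in U^+$ for $z\in N_w$, the map $(z,g)\mapsto(z,gz^T)$ is an automorphism of $N_w\times B^+wB^+$. Therefore $(z,g)\mapsto zgz^T$ is also an isomorphism onto $\dot wU^-B^+$. Finally, $zgz^T$ is symmetric if and only if $g$ is. This proves the first claim. The second follows because $O_w$ is a non-empty open subset of $S$.

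The group $N_w$ consists of the $z\in U^-$ such that $z_{cd}=0$ whenever $c>d$ and $w^{-1}(c)<w^{-1}(d)$. Every inversion of $w_{(p)}^{-1}$ is an inversion of $w^{-1}$, so $N_w\subset N_{w_{(p)}}$ for all $p$. Let $(x,y)$ be the label of a gap and let $z\in N_w$. Then $\dot x^{-1}z\dot x\in U^-$ and $\dot y^{-1}z^T\dot y\in U^+$. Now $\Delta^i_{x,y}(g)=\pm\Delta^i_{e,e}(\dot x^{-1}g\dot y)$, and $\Delta^i_{e,e}$ is invariant under $U^-$ on the left and $U^+$ on the right. So $z$ fixes $\Delta^i_{x,y}$.
\end{proof}

\begin{prop}\label{prop:inv}
We have $\CU_w=\BC[O_w]^{N_w}$.
\end{prop}

\begin{proof}
The group $N_w$ fixes $K_w$ pointwise, so $\CU_w\subset\BC[O_w]^{N_w}$ by Proposition~\ref{prop:two}.

Conversely, let $f\in\BC[O_w]^{N_w}$. This ring has transcendence degree $\ell(w)+r$ and contains the $\ell(w)+r$ independent generators of $K_w$. So $f$ is algebraic over $K_w$.

Extend a reduced word $\bfw$ for $w$ on the right to a reduced word $\bfw_0$ for $w_0$. Let $\bft$ be obtained from $\ts(-\bfw)$ by any sequence of mutations, and let $\bft_0$ be obtained from $\ts(-\bfw_0)$ by the same sequence. By $(*)$, the two starting seeds have the same rows at the mutable vertices of $\ts(-\bfw)$, up to added zeros. Mutation at such a vertex preserves this property, because the new row $l$ depends only on the old row $l$ and the row being mutated. Hence the variables of $\bft_0$ are those of $\bft$ together with further variables $Y_1,\dots,Y_d$. These are algebraically independent over $K_w$.

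Some power of $F_w$ multiplies $f$ into $\BC[S]$, and $\BC[S]\subset\LP(\bft_0)$ by Corollary~\ref{cor:open}. As $F_w$ is a monomial in the frozen variables of $\bft$, we get
\[
f\in\LP(\bft_0)=\LP(\bft)[Y_1^{\pm1},\dots,Y_d^{\pm1}].
\]
Since $f$ is algebraic over $K_w$, it involves none of $Y_1,\dots,Y_d$. So $f\in\LP(\bft)$. As $\bft$ was arbitrary, $f\in\CU_w$.
\end{proof}

\begin{example}
In Example~\ref{eg}, shorten $(-1,-2,-1)$ to $(-1,-2)$, so that $w=s_1s_2$. The group $N_w\simeq\BC$ adds a multiple of the second row and column to the third. It fixes $g_{11}$, $g_{21}$, $\Delta_{12,12}$ and $\Delta_{23,12}$. The one further variable is $Y_1=g_{31}$. Each orbit in $O_w=\{g_{21}\Delta_{23,12}\neq0\}$ has exactly one point with $g_{31}=0$, and these points form $\Sw$.
\end{example}

\begin{remark}
Lemma~\ref{lem:slice} also shows that the failure of factoriality noted in \cite{Ye26} occurs only for $n=2$. For $n\geq3$ the group $SO_n$ has no non-trivial characters, so $\operatorname{Pic}(S)=0$ by \cite[Proposition~3.2]{KKV89}. Then $\BC[O_w]$ is factorial. It is a polynomial ring over $\BC[\Sw]$, so $\BC[\Sw]$ is factorial too. We do not use this.
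\end{remark}

\subsection{Local acyclicity}\label{sec:acyclic}

Let $E(\bfh)$ be the mutable part of $\ts(-\bfh)$, where $\bfh$ is any word with positive letters, reduced or not.

\begin{lem}\label{lem:square}
If $\bfh$ has a repeated letter, then $E(\bfh)$ is mutation equivalent to $E(\bfh',i,i)$ for some $\bfh'$ and $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:moves}, commutations and braid relations preserve the mutation class of $E(\bfh)$. So do cyclic rotations. Indeed, every arrow contributed by the last letter of $-\bfh$ meets a final chamber. We may therefore make this letter positive without changing the mutable part. We then carry it to the front by (M1) and (M2), and make it negative by (M4).

Among the words reachable in these ways, choose one whose letters have the least sum, and read it cyclically. It still has a repeated letter. Call a segment from one occurrence of a letter $i$ to another \emph{good} if neither $i$ nor $i+1$ occurs in between. Good segments exist. For if $i$ is the largest repeated letter, then $i+1$ occurs at most once, while the letters $i$ cut the cycle into at least two arcs.

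Take a shortest good segment, with end letters $i$. It contains $i-1$ at most once, since two consecutive occurrences would bound a shorter good segment. Its other interior letters commute with $i$. So commutations produce either $(i,i)$ or $(i,i-1,i)$. In the second case a braid relation would lower the sum, which is impossible. So we obtain $(i,i)$, and we rotate it to the end.
\end{proof}

\begin{prop}\label{prop:acyclic}
Let $\bfs$ be any seed whose mutable part is the disjoint union of some $E(\bfh)$ and a forest. Then $\bfs$ is locally acyclic and $\CA(\bfs)=\CU(\bfs)$.
\end{prop}

\begin{proof}
We use induction on the number of mutable vertices. Write $\CA=\CA(\bfs)$ and $\CU=\CU(\bfs)$.

Suppose first that the mutable part has no edges. Then $\bfs$ is acyclic, and its exchange relations are $A_kA_k'=P_k$ with $P_k$ in the ring $R$ of Laurent polynomials in the frozen variables. Write $f\in\CU$ as $\sum_\nu c_\nu A^\nu$, with $\nu\in\mathbb Z^{J_\uf}$ and $c_\nu\in R$. Fix $\nu$, and mutate at all $k$ with $\nu_k<0$. The substitution $A_k=P_k/A_k'$ keeps distinct monomials distinct, so $c_\nu\prod_{\nu_k<0}P_k^{\nu_k}\in R$. Hence
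\[
c_\nu A^\nu=\Big(c_\nu\prod_{\nu_k<0}P_k^{\nu_k}\Big)\prod_{\nu_k<0}(A_k')^{-\nu_k}\prod_{\nu_k>0}A_k^{\nu_k}\in\CA.
\]

Suppose now that there is an edge. We claim that, after mutations, the mutable part has a leaf $k$ with neighbour $l$ such that deleting either $k$ or $l$ gives a graph of the stated form.

If the letters of $\bfh$ are distinct, then $E(\bfh)$ has at most one vertex of each level, and its edges join adjacent levels. So the whole mutable part is a forest, and any leaf will do. Otherwise we may assume $\bfh=(\bfh',i,i)$, by Lemma~\ref{lem:square}. Let $k$ be the chamber between the last two letters, and let $l$ be the preceding chamber of level $i$. Both are mutable, and all other neighbours of $k$ are final. By $(*)$, deleting $k$ from $E(\bfh)$ leaves $E(\bfh',i)$, while deleting $l$ leaves $E(\bfh')$ and the isolated vertex $k$. This proves the claim.

The exchange relation at $k$ reads $A_kA_k'=A_l^cM_1+M_2$, where $c>0$ and $M_1,M_2$ are monomials in the frozen variables. So $A_k$ and $A_l$ generate the unit ideal of $\CA$. For $a\in\{k,l\}$, let $\bfs^a$ be obtained by freezing $a$. The definitions and the Laurent phenomenon give
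\[
\CA(\bfs^a)\subset\CA[A_a^{-1}]\subset\CU[A_a^{-1}]\subset\CU(\bfs^a).
\]
The two ends agree by induction, so all four rings agree. Thus $\bfs^k$ and $\bfs^l$ are charts covering $\operatorname{Spec}\CA$. By induction each is covered by acyclic charts, and these are also charts of $\bfs$. Finally,
\[
\CU\subset\CA[A_k^{-1}]\cap\CA[A_l^{-1}]=\CA.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Mutation equivalence is Proposition~\ref{prop:seeds}, and part (1) is Corollary~\ref{cor:open}. Part (3) is Proposition~\ref{prop:acyclic}, applied to the seed $\ts(-\bfw(\bfi))\sim\ts(\bfi)$.

For part (2), Proposition~\ref{prop:inv} and Lemma~\ref{lem:slice} give
\[
\CU(\ts(\bfi))=\BC[O_w]^{N_w}\xrightarrow{\sim}\BC[\Sw].
\]
Let $f\in\CU(\bfs(\bfj))$. By \eqref{eq:BFZ}, evaluating the Laurent polynomial $f$ at the minors of $\bfs(\bfj)$ gives a regular function on $G^{w,w^{-1}}$. On $\Sw$, the minors at $k$ and $\sigma k$ both restrict to the non-zero function $\Delta(k;\bfi)$. So the restriction of $f$ to $\Sw$ is $\pi(f)$ evaluated at the $\Delta(k;\bfi)$. Hence $\pi(f)\in\CU(\ts(\bfi))$, and \eqref{eq:square} commutes. The left arrow is onto because $\Sw$ is closed in the affine variety $G^{w,w^{-1}}$. \qed

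\end{document}
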